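\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\SA{\mathscr A}
\newcommand\CM{\mathcal M}
\newcommand\CN{\mathcal N}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\Ybar{\overline Y}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\Br{\mathrm{Br}}
\newcommand\Cob{\operatorname{Cob}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}

\title[Involutions and discriminant complements]{Involutions and the integral cohomology of the discriminant complement of a reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

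\begin{document}

\begin{abstract}
Let $M$ be the hyperplane complement of a finite complex reflection group $G$. Douglass, Pfeiffer, and R\"ohrle constructed, case by case, a basis of $H^*(M;\QQ)^G=H^*(M/G;\QQ)$. For Coxeter groups we pass to integer coefficients, allow the group to be infinite, and avoid the classification. The homology of $M/G$ is a direct sum, over conjugacy classes of involutions, of twisted homology groups of the components of its real locus. For finite Coxeter groups this gives a closed formula for the torsion and an integral form of the Felder--Veselov basis. We prove a similar decomposition for the groups $G(r,p,n)$, which determines their integral homology when $n$ is odd. We also extend the basis of invariants to semi-invariants for all finite complex reflection groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Suppose $G\subseteq\GL(V)$ is a finite complex reflection group. Write $\SA(G)$ for its set of reflecting hyperplanes, $M(G)$ for the complement of their union, and
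\[
Y(G)=M(G)/G
\]
for the complement of the discriminant. Then $H^*(Y(G);\QQ)=H^*(M(G);\QQ)^G$.

The main theorem of Douglass, Pfeiffer, and R\"ohrle \cite[Thm.~7.4]{DPR} gives a basis of this space consisting of averages of products of Orlik--Solomon generators. For Coxeter groups the basis is indexed by the conjugacy classes of special involutions, as Felder and Veselov \cite{FV} had conjectured. The proof runs through the classification, and \cite[\S1.6]{DPR} raises the problem of finding a geometric or algebraic reason for the answer.

We show that for Coxeter groups the reason lies in the real locus of $Y(G)$, and that this locus also accounts for the torsion and for infinite groups.

\subsection{Coxeter groups}
Let $W$ be any Coxeter group of finite rank, with $Y(W)$ defined using the Tits cone. For $\sigma\in W$ with $\sigma^2=1$, let $d(\sigma)$ be the multiplicity of the eigenvalue $-1$ and let $C(\sigma)$ be the centralizer. The real locus of $Y(W)$ has one component $Y_\sigma$ for each conjugacy class $[\sigma]$. Theorem~\ref{thm:A} states that, for an explicit character $\epsilon_\sigma\colon C(\sigma)\to\{\pm1\}$,
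\begin{align*}
H^k(Y(W);\ZZ)&\cong\bigoplus_{[\sigma]}H^{k-d(\sigma)}(Y_\sigma;\ZZ_{\epsilon_\sigma}),\\
H^k(Y(W);\QQ)&\cong\bigoplus_{[\sigma]}H^{k-d(\sigma)}(C(\sigma);\QQ_{\epsilon_\sigma}).
\end{align*}
When $W$ is finite, the quotient $\Gamma_\sigma$ of $C(\sigma)$ by its reflection subgroup is a Coxeter group, and Theorem~\ref{thm:B} turns the first formula into
\[
H^k(Y(W);\ZZ)\cong\bigoplus_{[\sigma]}H^{k-d(\sigma)}(Y(\Gamma_\sigma);\ZZ_{\sgn}).
\]
The special involutions are those with $\Gamma_\sigma=1$. Each contributes one copy of $\ZZ$, generated by an explicit multiple of the Felder--Veselov class (Theorem~\ref{thm:basis}). The other involutions contribute exactly the torsion. None of these proofs uses the classification.

The space $Y(W)$ has the homotopy type of the Salvetti complex of the Artin group of $W$ \cite{CD,Sal}. It is aspherical for finite and affine $W$ \cite{Del,PS}, and a proof for all $W$ is given in the preprint \cite{OAI}. Granting that result, which we do not use, the first two formulas describe the cohomology of every Artin group of finite rank.

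\subsection{Complex reflection groups}
Theorem~\ref{thm:imp} is the corresponding integral decomposition for $G(r,p,n)$. It expresses the homology through that of classical braid groups, in all degrees if $n$ is odd and in degrees below $n/2$ if $n$ is even. For even $n$ the remaining summand is identified with twisted homology in rank $n/2$. In Section~\ref{sec:semi} we reduce semi-invariants to invariants, by a uniform argument, and obtain bases for all linear characters.

Our results have two limitations. First, we do not evaluate the remaining summand for even $n$. Second, we have no uniform treatment of all non-real groups. Shephard groups have the same discriminant complements as Coxeter groups \cite{OS}, and there is no torsion in rank two. For $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, and $G_{34}$, the integral homology still rests on the machine computations in \cite{CM,Mar}.

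A canonical basis cannot exist in full generality. The normalizer of $G=G(4,2,2)$ contains an element that acts on the plane $H^2(M(G);\QQ)^G$ with order three \cite[\S6.8]{DPR}. Such an element fixes no rational line, so it cannot permute the two lines of a basis.

\subsection{Prior work}
For finite Coxeter groups the integral homology is known type by type: see Cohen \cite{Coh} for type $A$, Goryunov \cite{Gor} for types $B$ and $D$, and Salvetti \cite{Sal} for the exceptional types. Weinstein \cite{Wei} has recently added the affine types $\widetilde B$, $\widetilde C$, and $\widetilde D$. In type $A$ our decomposition is the classical one that relates trivial and sign coefficients \cite{BP,Mk,Wei}.

For $G(r,p,n)$, Callegaro and Marin \cite{CM} computed the second integral homology group and, when $p<r$, the homology over prime fields. Stable homology is studied in \cite{BCCS}. We know of no earlier computation in all degrees for the family $G(r,r,n)$ with $n$ odd. In another direction, \cite{GRS} carries the rational results of \cite{DPR} over to quaternionic groups.

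\subsection{The Felder--Veselov construction}
Real discriminant complements were related to involutions by Looijenga \cite{Loo}. Felder and Veselov used the real forms of $M(W)$, through the Lefschetz formula, to compute the character of $H^*(M(W);\QQ)$. They checked case by case that it vanishes off the special involutions, and asked for a conceptual proof of their conjecture. The conjecture was first settled, with computer assistance, in \cite{DPR0}. The characterization of special involutions in \cite{PR} and Serre's study of $\Gamma_\sigma$ \cite{Ser} also use the classification.

Our starting point is to compare the chain complex of the real locus with Salvetti's complex. The two agree because of an identity of Eng \cite{Eng}.

\subsection{}
Section~\ref{sec:pre} collects three general tools. The theorems on Coxeter groups are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:A} and~\ref{sec:B}. The integral basis is constructed in Section~\ref{sec:basis}. Sections~\ref{sec:imp} and~\ref{sec:semi} treat imprimitive groups and semi-invariants.

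\subsection{Conventions and notation}
Standard facts about Coxeter groups are taken from \cite{Bou}. Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. Let $E$ be the real vector space containing the Tits cone, and let $I$ be the interior of that cone. Roots are linear forms on $E$, extended to $E\otimes\CC$, and the simple roots are $\alpha_s$. Set
\[
M(W)=\{\,z\in I+iE\mid \alpha(z)\ne0\text{ for all roots }\alpha\,\},\qquad Y(W)=M(W)/W.
\]
The action of $W$ on the convex set $I$ is proper, the root hyperplanes are locally finite in $I$, and the action on $M(W)$ is free. If $W$ is finite, then $I=E$.

The letters $J$ and $K$ denote subsets of $S$ that generate finite subgroups $W_J$ and $W_K$, with longest elements $w_J$ and $w_K$. For $K\subseteq J$, let $W_J^K$ be the set of shortest representatives of $W_J/W_K$. Put
\begin{align*}
F_J&=\{\,x\in E\mid \alpha_s(x)=0\text{ for }s\in J,\ \alpha_s(x)>0\text{ for }s\notin J\,\},\\
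D_J&=\{\,y\in E\mid\alpha_s(y)>0\text{ for }s\in J\,\}.
\end{align*}
Each $W$-orbit in $I$ meets $\bigcup_JF_J$ once, and points of $F_J$ have stabilizer $W_J$.

The identity counts as an involution. If $A$ is an abelian group and $\epsilon$ is a character with values $\pm1$, then $A_\epsilon$ is the corresponding module or local system. The braid group on $b$ strands is $\Br_b$; it is trivial for $b=0,1$.

\section{Preliminaries}\label{sec:pre}

\subsection{The chain complex of a stratification}\label{ssec:strat}
By a \emph{stratification} of a manifold $N$ we mean a partition into finitely many contractible submanifolds, such that the closure of a stratum meets only that stratum and strata of larger codimension. Let $N^k$ be the open union of the strata of codimension at most $k$.

For a local system $L$, the Thom isomorphism shows that $H_*(N^k,N^{k-1};L)$ is concentrated in degree $k$. As in cellular homology, these groups form a complex that computes $H_*(N;L)$. A generator is a small oriented disc transverse to a stratum, together with an element of the stalk of $L$. Its boundary is found by intersecting the boundary sphere with the strata of codimension $k-1$.

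The next lemma concerns Borel equivariant homology.

\begin{lemma}\label{lem:remove}
Suppose a discrete group $C$ acts linearly on a finite-dimensional real vector space, with orientation character $o$, and properly on an open subset $\Omega$. Let $Z$ be the intersection of $\Omega$ with the union of a $C$-stable family of proper subspaces that is locally finite in $\Omega$. Let $L$ be a $\QQ C$-module such that, for every $z\in Z$, the coinvariants of the stabilizer $C_z$ on $L\otimes o$ vanish. Then $H^C_*(\Omega\setminus Z;L)\to H^C_*(\Omega;L)$ is an isomorphism.
\end{lemma}

\begin{proof}
Enlarge the family by the fixed spaces of the elements of $C$, and close it under intersection. By properness it remains locally finite in $\Omega$. For a member $X$, let $X^\circ$ be the set of $z\in Z$ for which $X$ is the smallest member containing $z$. Then $X^\circ$ is open in $X$, and for $z\in X^\circ$ the finite group $C_z$ is the pointwise stabilizer of $X$.

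Let $\Omega^k$ be the open union of $\Omega\setminus Z$ and the sets $X^\circ$ of codimension at most $k$. The Thom isomorphism gives
\[
H_j(\Omega^k,\Omega^{k-1};\QQ)\otimes L=\bigoplus_{\operatorname{codim}X=k}H_{j-k}(X^\circ;\QQ)\otimes o_X\otimes L,
\]
where $o_X$ is the orientation line of the normal space. The group $C_z$ acts trivially on $X^\circ$ and by $o$ on $o_X$, so it has no coinvariants on the summand indexed by $X$. It is finite and normal in the setwise stabilizer of $X$, so that stabilizer has no homology with coefficients in the summand. By Shapiro's lemma and the Cartan--Leray spectral sequence, $H_*^C(\Omega^k,\Omega^{k-1};L)=0$ for all $k\ge1$.
\end{proof}

Part (1) of the next lemma is due to Eng \cite{Eng}. The uniform proof given here is the regular element argument behind cyclic sieving \cite{RSW}.

\begin{lemma}\label{lem:eng}
For $K\subseteq J$, set $T(J,K)=\{\,w\in W_J^K\mid w_JwW_K=wW_K\,\}$.
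\begin{enumerate}
\item $\sum_{w\in W_J^K}(-1)^{\ell(w)}=|T(J,K)|$.
\item If $w\in T(J,K)$, then $ww_Kw^{-1}=w_J$ and $2\ell(w)=\ell(w_J)-\ell(w_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y\in D_J$ with $w_Jy=-y$, for example $y=y'-w_Jy'$ with $y'\in D_J$.

The ring $\RR[E]^{W_K}$ is free over $\RR[E]^{W_J}$. By the Chevalley--Solomon formula, a homogeneous basis $\{b_i\}$ satisfies $\sum_i q^{\deg b_i}=\sum_{w\in W_J^K}q^{\ell(w)}$. Restriction to the free orbit $W_Jy$ maps $\RR[E]^{W_K}$ onto the functions on $W_K\backslash W_Jy$, and maps $\RR[E]^{W_J}$ to the constants. So the $b_i$ span this space of functions, and by counting they form a basis. The trace of $-1$ on the space is therefore $\sum_i(-1)^{\deg b_i}$. It is also the number of cosets $W_Kw$ fixed by right multiplication by $w_J$, which is $|T(J,K)|$. This proves (1).

If $w\in T(J,K)$, then $w^{-1}w_Jw$ lies in $W_K$ and negates $w^{-1}y\in D_K$, so it equals $w_K$. Taking lengths in $w_Jw=ww_K$ gives $\ell(w_J)-\ell(w)=\ell(w)+\ell(w_K)$.
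\end{proof}

\section{Homology and involutions}\label{sec:main}

\subsection{The real locus}
Write $M=M(W)$ and $Y=Y(W)$. For an involution $\sigma$ with eigenspaces $E_\sigma^\pm$, set $d(\sigma)=\dim E_\sigma^-$ and
\[
\Omega_\sigma=(I\cap E_\sigma^+)+iE_\sigma^-,\qquad
M_\sigma=M\cap\Omega_\sigma=\{\,z\in M\mid\bar z=\sigma z\,\},\qquad
Y_\sigma=M_\sigma/C(\sigma).
\]
Since $W$ acts freely on $M$, the fixed set $Y(\RR)$ of complex conjugation on $Y$ is the disjoint union of the manifolds $Y_\sigma$, one for each conjugacy class $[\sigma]$.

Let $\pi_\sigma$ be the product of the finitely many positive roots $\alpha$ with $\sigma\alpha=-\alpha$. Define characters $\kappa_\sigma$ and $\epsilon_\sigma$ of $C(\sigma)$ by
\[
g\pi_\sigma=\kappa_\sigma(g)\pi_\sigma,\qquad
\epsilon_\sigma(g)=\kappa_\sigma(g)\operatorname{sign}\det(g|_{E_\sigma^-}).
\]

\begin{theorem}\label{thm:A}
Suppose $W$ is any Coxeter group of finite rank. The manifolds $Y_\sigma$ are the connected components of $Y(\RR)$, and the following hold.
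\begin{enumerate}
\item For every abelian group $A$,
\[
H_k(Y;A)\cong\bigoplus_{[\sigma]}H_{k-d(\sigma)}(Y_\sigma;A_{\epsilon_\sigma}),
\]
and likewise for cohomology.
\item $H^*(Y_\sigma;\QQ_{\epsilon_\sigma})\cong H^*(C(\sigma);\QQ_{\epsilon_\sigma})$, and hence
\[
H^k(Y;\QQ)\cong\bigoplus_{[\sigma]}H^{k-d(\sigma)}(C(\sigma);\QQ_{\epsilon_\sigma}).
\]
\end{enumerate}
\end{theorem}

In particular, $Y$ and $Y(\RR)$ have the same total Betti number modulo $2$, so equality holds in the Smith--Thom inequality.

Now suppose $W$ is finite. Following \cite{FV}, call $\sigma$ \emph{special} if, for every root $\alpha$, at least one of $\alpha\pm\sigma\alpha$ is a non-zero multiple of a root. Let $C_0(\sigma)$ be the subgroup generated by the reflections in $C(\sigma)$, and set $\Gamma_\sigma=C(\sigma)/C_0(\sigma)$.

\begin{theorem}\label{thm:B}
Suppose $W$ is finite and $\sigma$ is an involution.
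\begin{enumerate}
\item There is a parabolic subgroup of the form $P\times\sigma P\sigma$, with $P$ parabolic, such that $\{\,u\sigma u\sigma\mid u\in P\,\}$ is a complement to $C_0(\sigma)$ in $C(\sigma)$. Thus $\Gamma_\sigma\cong P$ is a Coxeter group.
\item There is a homotopy equivalence $Y_\sigma\simeq Y(\Gamma_\sigma)$ under which $\epsilon_\sigma$ corresponds to the sign character. Hence
\[
H_k(Y(W);\ZZ)\cong\bigoplus_{[\sigma]}H_{k-d(\sigma)}(Y(\Gamma_\sigma);\ZZ_\sgn),
\]
and likewise for cohomology.
\item The following are equivalent: $\sigma$ is special; $\Gamma_\sigma=1$; $\epsilon_\sigma=1$; $Y_\sigma$ is contractible. If they fail, then the summand indexed by $[\sigma]$ is finite.
\end{enumerate}
\end{theorem}

The theorem gives uniform proofs of two results that were established case by case, in \cite[Thm.~1.1]{Ser} and \cite{FV} respectively.

\begin{corollary}
Suppose $W$ is finite. Then $C(\sigma)$ is generated by involutions $g$ with $d(g)\le2$. The trace of $g\in W$ on $H^*(M;\QQ)$ is $|C(g)|$ if $g$ is a special involution, and is zero otherwise.
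\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:B}(1). By the Lefschetz formula \cite[Prop.~1]{FV}, the trace is zero unless $g^2=1$, in which case it is $\chi(M_g)=|C(g)|\,\chi(Y(\Gamma_g))$. The complement of a non-empty central arrangement has Euler characteristic zero.
\end{proof}

\subsection{Example: the group $E_8$}
Inspection of the finite Coxeter graphs shows that $P$ is always a product of groups of type $A$. So only classical braid groups occur on the right in Theorem~\ref{thm:B}(2), and their homology with sign coefficients is known \cite{Coh,Mk}. For $b=2,3,4$ the groups $H_*(\Br_b;\ZZ_\sgn)$, starting in degree zero, are
\[
(\ZZ/2),\qquad(\ZZ/2,\ \ZZ/3),\qquad(\ZZ/2,\ \ZZ/3,\ \ZZ/2).
\]
In $E_8$ the ten classes of involutions have $d=0,1,2,3,4,4,5,6,7,8$, and $\Gamma_\sigma$ is the symmetric group on $1,1,2,3,3,4,3,2,1,1$ letters \cite{Ser}. The homology of $Y(E_8)$ is therefore
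\[
\ZZ,\quad \ZZ,\quad \ZZ/2,\quad \ZZ/2,\quad \ZZ/2\oplus\ZZ/6,\quad \ZZ/3\oplus\ZZ/6,\quad \ZZ/2\oplus\ZZ/6,\quad \ZZ,\quad \ZZ,
\]
in agreement with \cite{Sal}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Walls}\label{ssec:walls}
The zero set of a root $\alpha$ in $E_\sigma^++iE_\sigma^-$ has real codimension two unless $\sigma\alpha=\pm\alpha$. In the latter case it is a hyperplane, which we call a \emph{wall}. The reflection $s_\alpha$ then lies in $C(\sigma)$ and acts on $\Omega_\sigma$ as a reflection in that wall. These reflections permute transitively the regions into which the walls cut the convex set $\Omega_\sigma$. Removing subspaces of codimension two does not disconnect a region, so $Y_\sigma$ is non-empty and connected.

If $\sigma\alpha=\alpha$, then both factors in the definition of $\epsilon_\sigma(s_\alpha)$ are $1$. If $\sigma\alpha=-\alpha$, then both are $-1$. Thus $\epsilon_\sigma$ is trivial on reflections.

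The function $x+iy\mapsto\operatorname{sign}\pi_\sigma(y)$ is non-zero and locally constant on $M_\sigma$, and it transforms by $\kappa_\sigma$. So $\kappa_\sigma$ defines the trivial local system on $Y_\sigma$. We may therefore identify $\ZZ_{\epsilon_\sigma}$ with the system of orientations of $E_\sigma^-$.

\subsection{The strata of $Y$}\label{ssec:sal}
Set $U_J=F_J+iD_J$. Every $W$-orbit in $M$ meets $\bigcup_JU_J$ exactly once. The sets $U_J$ are convex of codimension $|J|$, and their images form a stratification of $Y$. We compute its complex in a form that can be compared with that of $Y(\RR)$.

Let $E_J$ be the $W_J$-stable complement of the fixed space of $W_J$ in $E$. Order $S$, and orient $E_J$ by the coordinates $\alpha_s$, $s\in J$. Choose $x\in F_J$, and $y\in D_J$ with $w_Jy=-y$. The generator $e_J$ is represented by the disc $x+B+iy$, where $B$ is a small $W_J$-invariant ball in $E_J$.

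For $K=J\setminus\{s\}$, let $\rho_K\subset E_J$ be the ray on which $\alpha_s>0$ and the other coordinates vanish. The boundary of the disc meets the strata of codimension $|J|-1$ transversally, once on each ray $w\rho_K$ with $w\in W_J^K$. Since $w^{-1}y\in D_K$, this intersection point lies in $wU_K$. Let $[J:K]=\pm1$ be the sign of the intersection for $w=1$. Because $w$ has determinant $(-1)^{\ell(w)}$ on $E_J$, we obtain
\begin{equation}\label{eq:sal}
\partial e_J=\sum_K[J:K]\Big(\sum_{w\in W_J^K}(-1)^{\ell(w)}\Big)e_K.
\end{equation}
This is Salvetti's complex \cite{Sal,DS}. With coefficients in a rank one local system, the term indexed by $w$ is multiplied by the monodromy of the lift to the Artin group of a reduced word for $w$. This lift is the path in the disc that follows a minimal gallery to the chamber indexed by $w$.

\subsection{The strata of $Y(\RR)$}
If $z\in U_J$, then $w_J\bar z\in U_J$. So the image of $z$ in $Y$ is real exactly when $z$ lies in
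\[
U_J^\RR=F_J+i(D_J\cap E_{w_J}^-).
\]
This is a non-empty convex set of codimension $|J|-d(w_J)$ in $M_{w_J}$. The sets $U_J^\RR$ with $w_J\in[\sigma]$ thus give a stratification of $Y_\sigma$.

Write $E_J=E_J^+\oplus E_{w_J}^-$ for the eigenspace decomposition under $w_J$. The disc $x+(B\cap E_J^+)+iy$ is transverse to $U_J^\RR$ in $M_{w_J}$. By \ref{ssec:walls}, a generator $f_J$ of the twisted complex is given by orientations of $E_J^+$ and $E_{w_J}^-$. Choose them so that their product is the orientation of $E_J$.

The boundary of this disc meets the real strata of codimension $|J|-d(w_J)-1$ on those rays $w\rho_K$ that lie in $E_J^+$. These are the rays with $w\in T(J,K)$. For such $w$, Lemma~\ref{lem:eng}(2) gives $wE_{w_K}^\pm=E_{w_J}^\pm$. The contribution of the ray is a product of two signs: the intersection sign in $E_J^+$, and the sign of $w\colon E_{w_K}^-\to E_{w_J}^-$. By our choice of orientations, this product is the intersection sign in $E_J$. Therefore
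\begin{equation}\label{eq:real}
\partial f_J=\sum_K[J:K]\Big(\sum_{w\in T(J,K)}(-1)^{\ell(w)}\Big)f_K.
\end{equation}

\subsection{Proof of Theorem \ref{thm:A}(1)}\label{ssec:comp}
Taking determinants shows that $\ell(w_J)\equiv d(w_J)$ modulo $2$. Set $\eta_J=(-1)^{(\ell(w_J)-d(w_J))/2}$. By Lemma~\ref{lem:eng}, the inner sum in \eqref{eq:sal} is $|T(J,K)|$ and the inner sum in \eqref{eq:real} is $\eta_J\eta_K|T(J,K)|$. Both vanish unless $w_J$ and $w_K$ are conjugate.

Hence the complex \eqref{eq:sal} is the direct sum of the subcomplexes
\[
\mathcal C_\sigma=\bigoplus_{w_J\in[\sigma]}\ZZ e_J.
\]
The rule $e_J\mapsto\eta_Jf_J$ is an isomorphism from $\mathcal C_\sigma$ to the twisted complex of $Y_\sigma$ that lowers degrees by $d(\sigma)$. Apply $-\otimes A$ or $\Hom(-,A)$. \qed

\begin{lemma}\label{lem:turn}
Suppose $z\in\Omega_\sigma$ lies on no wall, and $\alpha$ is a root with $\alpha(z)=0$. Then the roots in the plane $\Pi$ spanned by $\alpha$ and $\sigma\alpha$ form a system of type $I_2(m)$ with $m$ even. The longest element $g$ of its reflection group lies in $C(\sigma)$. It preserves the orientation of $\Omega_\sigma$, its fixed set in $\Omega_\sigma$ is the zero set of $\alpha$, and $\epsilon_\sigma(g)=-1$.
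\end{lemma}

\begin{proof}
Write $z=x+iy$. The roots in $\Pi$ vanish at $x$ and $y$, so they belong to the finite stabilizer of $x$ and form a dihedral system. No root in $\Pi$ is an eigenvector of $\sigma$, because $z$ lies on no wall. Thus $\sigma$ permutes the $m$ root lines without fixed points, and $m$ is even.

Now $g$ is the only element of the dihedral group that acts as $-1$ on $\Pi$, so it commutes with $\sigma$. Its fixed space is the common zero set of $\alpha$ and $\sigma\alpha$, and these two roots have the same zeros in $\Omega_\sigma$. It acts as a reflection on each of $E_\sigma^+$ and $E_\sigma^-$. Finally, $gy=y$ and $\pi_\sigma(y)\neq0$, so $\kappa_\sigma(g)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(2)}
Suppose $z\in\Omega_\sigma\setminus M_\sigma$. If $z$ lies on a wall, then it is fixed by a reflection, on which $\epsilon_\sigma=1$ and $o=-1$. Otherwise it is fixed by an element as in Lemma~\ref{lem:turn}, on which $\epsilon_\sigma=-1$ and $o=1$. So Lemma~\ref{lem:remove} applies. Since $C(\sigma)$ acts freely on $M_\sigma$ and $\Omega_\sigma$ is contractible,
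\[
H_*(Y_\sigma;\QQ_{\epsilon_\sigma})\cong H_*^{C(\sigma)}(\Omega_\sigma;\QQ_{\epsilon_\sigma})\cong H_*(C(\sigma);\QQ_{\epsilon_\sigma}).
\]
Taking duals completes the proof. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{}
The finite reflection group $C_0(\sigma)$ acts on the vector space $\Omega_\sigma$, and its reflecting hyperplanes are the walls. Choose an open chamber $D$, and let $\Gamma$ be its stabilizer in $C(\sigma)$. Then
\[
C(\sigma)=C_0(\sigma)\rtimes\Gamma\qquad\text{and}\qquad Y_\sigma=(D\cap M)/\Gamma.
\]
By averaging, choose $z_0\in D$ fixed by $\Gamma$. Its stabilizer $W_0$ in $W$ is a parabolic subgroup, and it is normalized by $\sigma$ because $\sigma z_0=\bar z_0$. An element of $C(\sigma)$ that fixes $z_0$ preserves $D$, so $\Gamma=W_0\cap C(\sigma)$.

\subsection{The structure of $W_0$}
Since $z_0$ lies on no wall, no root of $W_0$ is an eigenvector of $\sigma$. In particular none vanishes on $E_\sigma^+$, so $\sigma$ preserves a chamber of $W_0$. It therefore permutes the corresponding simple roots, without fixed points.

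We claim that $\sigma$ preserves no component of the Coxeter graph of $W_0$. The graph of a finite Coxeter group is a forest, and an involution of a finite tree without fixed vertices reverses an edge. So a preserved component would contain an edge $\{\alpha,\sigma\alpha\}$. Its label is even by Lemma~\ref{lem:turn}. As $W_0$ is parabolic, after conjugation this is an edge of the Coxeter graph of $W$. Its two ends are conjugate reflections, so they are also joined by a path with odd labels. This is impossible in a forest, and the claim follows.

Choose one component from each pair exchanged by $\sigma$. Let $\Delta$ be the set of their vertices and $P$ the group they generate. Then $W_0=P\times\sigma P\sigma$ and $\Gamma=\{\,u\sigma u\sigma\mid u\in P\,\}$. This proves (1).

\subsection{The homotopy type of $Y_\sigma$}
Define $\phi\colon\Omega_\sigma\to\CC^\Delta$ by $\phi(z)=(\alpha(z))_{\alpha\in\Delta}$, and regard $\CC^\Delta$ as the complexified reflection representation of $P$. The real linear map $\phi$ is equivariant for $\Gamma\cong P$. It is surjective because the forms $\alpha+\sigma\alpha$ are linearly independent on $E_\sigma^+$ and the forms $\alpha-\sigma\alpha$ are linearly independent on $E_\sigma^-$.

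Suppose a root $\alpha$ vanishes at a point of $D$. The element $g$ of Lemma~\ref{lem:turn} fixes that point, so $g\in\Gamma$. Then $g$ fixes $z_0$, so $\alpha(z_0)=0$ and $\alpha$ is a root of $W_0$. Since $\alpha$ and $\sigma\alpha$ have the same zeros in $\Omega_\sigma$, it follows that
\[
D\cap M=D\cap\phi^{-1}(M(P)).
\]
The set $\phi^{-1}(M(P))$ is invariant under dilations centered at $z_0$, and $D$ is a convex neighborhood of $z_0$. Contracting radially into a small ball about $z_0$ shows that the inclusion $D\cap M\subseteq\phi^{-1}(M(P))$ is a $\Gamma$-homotopy equivalence. So is the projection $\phi^{-1}(M(P))\to M(P)$. Thus $Y_\sigma\simeq Y(P)$. By Lemma~\ref{lem:turn}, $\epsilon_\sigma(s_\alpha s_{\sigma\alpha})=-1$ for $\alpha\in\Delta$. Together with Theorem~\ref{thm:A}, this proves (2).

\subsection{Special involutions}
By definition, $\sigma$ is special exactly when the zero set in $\Omega_\sigma$ of every root is contained in a wall. This means that $D\subseteq M$, or equivalently that $P=1$. In that case $Y_\sigma$ is contractible, and $\epsilon_\sigma=1$ by \ref{ssec:walls}. If $P\ne1$, then $\epsilon_\sigma\ne1$ and $Y_\sigma$ is not simply connected. In this case $H^*(C(\sigma);\QQ_{\epsilon_\sigma})=0$, so the summand indexed by $[\sigma]$ is finite by Theorem~\ref{thm:A}(2). \qed

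\section{An integral basis}\label{sec:basis}

\subsection{}
Suppose $W$ is finite. Each $Y_\sigma$ has an open stratum, so each class of involutions contains an element $w_J$ with $d(w_J)=|J|$. Choose one such $J$ for each special class, and let $\mathcal J$ be the set of these choices. Let $N_J$ be the stabilizer in $W$ of the set $\{\,\alpha_s\mid s\in J\,\}$, and let
\[
h_J=\prod_{s\in J}\Big[\frac1{2\pi i}\frac{d\alpha_s}{\alpha_s}\Big]\in H^{|J|}(M;\ZZ)
\]
be the ordered product of Orlik--Solomon generators.

\begin{theorem}\label{thm:basis}
For $J\in\mathcal J$ there is a class $\zeta_J\in H^{|J|}(Y;\ZZ)$ whose pull-back to $M$ is
\[
\frac1{|N_J|}\sum_{w\in W}w\cdot h_J,
\]
and $H^*(Y;\ZZ)$ is the direct sum of its torsion subgroup and the free abelian group with basis $\{\,\zeta_J\mid J\in\mathcal J\,\}$.
\end{theorem}

Tensoring with $\QQ$ gives the statement conjectured by Felder and Veselov.

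\begin{proof}
Set $\sigma=w_J$. By \ref{ssec:comp} and Theorem~\ref{thm:B}(3), the homology of $\mathcal C_\sigma$ is infinite cyclic. It is generated by $e_J$, which corresponds to a point of $Y_\sigma$. Let $\zeta_J$ be the dual generator of the cohomology of $\mathcal C_\sigma$. The non-special summands are finite, so the second assertion holds.

The class $h_J$ is pulled back from the top class of $(\CC^\times)^J$. Up to sign it is therefore Poincar\'e dual to the closed submanifold
\[
Z_J=\{\,z\in M\mid\alpha_s(z)\in i\RR_{>0}\text{ for }s\in J\,\},
\]
co-oriented by the real parts of the $\alpha_s$. A stratum $wU_K$ with $|K|=|J|$ meets $Z_J$ exactly when $w$ maps the simple roots of $K$ onto those of $J$, and then it is contained in $Z_J$. So $\pm h_J$ is represented by the cochain whose value on $we_K$ is the sign of this bijection of ordered sets, and is zero for all other $w$ and $K$.

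The transfer of this cochain to $Y$ is supported on $\mathcal C_\sigma$, and its value on $e_J$ is $\sum_{w\in N_J}\epsilon_\sigma(w)=|N_J|$. After adjusting the sign of $\zeta_J$, the transfer of $h_J$ is $|N_J|\zeta_J$. The pull-back of this transfer is $\sum_w w\cdot h_J$.
\end{proof}

\section{Imprimitive reflection groups}\label{sec:imp}

\subsection{}
For $p,n\ge1$, let $\Ybar_{p,n}$ be the space of pairs $(\mathbf c,\tau)$, where $\mathbf c$ is an $n$-element subset of $\CC$ and $\tau^p=\prod_{c\in\mathbf c}c$. Let $Y_{p,n}$ be the open subset where $\tau\neq0$. The map $v\mapsto(\{v_1^r,\dots,v_n^r\},(v_1\cdots v_n)^{r/p})$ identifies $Y(G(r,p,n))$ with $\Ybar_{p,n}$ if $p=r$, and with $Y_{p,n}$ if $p<r$. Here $\sgn$ denotes the sign of the permutation of $\mathbf c$ induced by a loop.

\begin{theorem}\label{thm:imp}
With $j$ and $b$ running over non-negative integers,
\begin{align*}
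H_k(Y_{p,n};\ZZ)&\cong\Theta_k\oplus\bigoplus_{2j+2b<n}\Big(H_{k-2j-b}(\Br_b;\ZZ_\sgn)\oplus H_{k-2j-b-1}(\Br_b;\ZZ_\sgn)\Big),\\
H_k(\Ybar_{p,n};\ZZ)&\cong\overline\Theta_k\oplus\bigoplus_{2b<n}H_{k-b}(\Br_b;\ZZ_\sgn)\oplus\bigoplus_{\substack{2j+2b<n\\ j\ge1}}H_{k-2j-b}(\Br_b;(\ZZ/p)_\sgn).
\end{align*}
If $n$ is odd, then $\Theta_k=\overline\Theta_k=0$. If $n=2m$, then $\Theta_k=H_{k-m}(N;\ZZ_\sgn)$ and $\overline\Theta_k=H_{k-m}(\overline N;\ZZ_\sgn)$, where
\[
(N,\overline N)=\begin{cases}(Y_{p,m},\ \Ybar_{p,m})&\text{if $p$ is odd,}\\ (Y_{p/2,m}\amalg Y_{p/2,m},\ Y_{p/2,m}\amalg\Ybar_{p/2,m})&\text{if $p$ is even.}\end{cases}
\]
\end{theorem}

For example, the homology of $Y(G(r,r,5))$ is $\ZZ$, $\ZZ$, $\ZZ/2\oplus\ZZ/r$, $\ZZ/r$, $\ZZ/r$, $0$. In degree two the theorem agrees with \cite{CM}.

\subsection{Preparing for the proof}
Set $R=\ZZ[t]/(t^p-1)$ and $\nu=1+t+\dots+t^{p-1}$. For $q=\pm1$, define a coalgebra $\CQ_q=\bigoplus_{c\ge0}\ZZ x_c$ and a right comodule $\CM_q=\bigoplus_{c\ge0}Ru_c$ by
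\[
x_c\mapsto\sum_{a+b=c}\binom ca_{\!q}x_a\otimes x_b,\qquad
u_c\mapsto\sum_{a+b=c}\binom ca_{\!q}\prod_{i=a}^{c-1}(1-tq^i)\,u_a\otimes x_b,
\]
where $\binom ca_q$ is the Gaussian binomial coefficient. Give $x_c$ and $u_c$ weight $c$. Since $\nu(1-t)=0$, the quotient $\overline\CM_q=\CM_q/\bigoplus_{c\ge1}\ZZ\nu u_c$ is also a comodule.

The reduced cobar complex $\Cob(\CM_q,\CQ_q)$ has an $R$-basis $u_j[x_{\lambda_1}|\cdots|x_{\lambda_l}]$ with all $\lambda_i\ge1$. Its differential is the alternating sum of the reduced coaction and the reduced coproducts. We place an element of weight $n$ and length $l$ in homological degree $n-l$.

\begin{lemma}\label{lem:cob}
The weight $n$ parts of $\Cob(\CM_q,\CQ_q)$ and $\Cob(\overline\CM_q,\CQ_q)$ compute the homology of $Y_{p,n}$ and $\Ybar_{p,n}$, respectively. The coefficients are $\ZZ$ if $q=-1$, and $\ZZ_\sgn$ if $q=1$.
\end{lemma}

\begin{proof}
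The assertion about $Y_{p,n}$ is standard (compare \cite{CM}). This space is a cyclic $p$-fold cover of $Y_{1,n}=Y(B_n)$. Subsets $J$ of the generators $s_0,\dots,s_{n-1}$ of $B_n$ correspond to tuples $(j;\lambda_1,\dots,\lambda_l)$ with sum $n$, where $W_J=B_j\times\prod_iA_{\lambda_i-1}$ and $|J|=n-l$. Apply \ref{ssec:sal} to the local system $R$ on which the Artin generator for $s_0$ acts by $t$ and the others act by $-q$. The weighted Poincar\'e polynomial of $B_j$ is $[j]_q!\prod_{i=0}^{j-1}(1-tq^i)$, which gives the stated coefficients. Multiplying $e_J$ by $\prod_{s_i\in J}(-1)^i$ converts the signs $[J:K]$ into the cobar signs.

Now consider $\Ybar_{p,n}$. Group the points $c\in\mathbf c$ outside $(-\infty,0]$ into \emph{columns} according to the value of $|\operatorname{Re}\sqrt c|$. Say that $\mathbf c$ has type $J=(j;\lambda_1,\dots,\lambda_l)$ if $j$ points lie in $(-\infty,0]$ and the columns, ordered by that value, have sizes $\lambda_1,\dots,\lambda_l$. The pairs of type $J$ with $\tau\neq0$ form the $p$ lifts of $U_J$. If $j\ge1$, those with $\tau=0$ form a copy $U_J'$ of a stratum of $Y(B_{n-1})$, of codimension $|J|+1$ in $\Ybar_{p,n}$. On passing to a limit, either the type is unchanged or the number of columns drops. So these sets form a stratification.

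Let $e_J'$ be the generator attached to $U_J'$. Among the strata of codimension $|J|$ with $\tau\ne0$, only the lifts of $U_J$ approach $U_J'$. Locally they are $p$ half-spaces bounded by $U_J'$, along which the point of $\mathbf c$ near $0$ is negative. So each occurs in $\partial e_J'$ with coefficient $\pm1$. The deck group fixes $U_J'$ pointwise and preserves orientation, so it fixes $e_J'$. Hence
\[
\partial e_J'=\pm\nu e_J+(\text{a combination of generators }e_K').
\]
The elements $\nu e_J$ and $e_J'$ with $j\ge1$ therefore span a subcomplex which is the cone of an isomorphism, and so is acyclic. The quotient by it is the weight $n$ part of $\Cob(\overline\CM_q,\CQ_q)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imp}}
We use the factorization of $\CQ_{-1}$ familiar from type $A$ \cite{Mk,Wei}. The coefficient $\binom{a+b}a_{-1}$ is zero if $a$ and $b$ are both odd, and is $\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. Thus $\CQ_{-1}=\mathcal E\otimes\CP$, where $\mathcal E=\ZZ x_0\oplus\ZZ x_1$, and $\CP=\bigoplus_b\ZZ x_{2b}$ is $\CQ_1$ with the weights doubled.

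Let $\CN$ be $\CM_{-1}$ or $\overline\CM_{-1}$. Its even and odd weight parts $\CN_0$ and $\CN_1$ are $\CP$-comodules, with
\[
u_{2j+e}\mapsto\sum_b\binom jb(1-t^2)^b\,u_{2j-2b+e}\otimes x_{2b}\qquad(e=0,1).
\]
The coaction of $\mathcal E$ is given by the map of $\CP$-comodules $\delta\colon\CN_1\to\CN_0$ with $\delta(u_{2j+1})=(1-t)u_{2j}$. Write $\theta^i$ for $[x_1|\cdots|x_1]$ with $i$ entries. Then
\begin{equation}\label{eq:split}
\Cob(\CN,\mathcal E)=\CN_0\oplus\bigoplus_{i\ge1}\big(\CN_1\theta^{i-1}\xrightarrow{\ \delta\ }\CN_0\theta^i\big)
\end{equation}
as a complex of $\CP$-comodules. By the Eilenberg--Zilber theorem, $\Cob(\CN,\CQ_{-1})$ is homotopy equivalent, preserving weights, to the total complex obtained by applying $\Cob(-,\CP)$ to \eqref{eq:split}. This functor preserves quasi-isomorphisms, since $\CP$ is free abelian and the complexes are bounded in each weight.

We first simplify the two-term complexes in \eqref{eq:split}. For $\CN=\overline\CM_{-1}$, the map $\delta$ is injective with cokernel
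\[
\ZZ u_0\oplus\bigoplus_{j\ge1}(\ZZ/p)u_{2j}.
\]
The coaction on the cokernel is trivial, because $t=1$ there.

For $\CN=\CM_{-1}$, give $\bigoplus_j\ZZ[t]u_{2j}$ the coaction above, and form the Koszul complex of its two injective endomorphisms $1-t$ and $t^p-1$. Dividing by $t^p-1$ gives a quasi-isomorphism to our two-term complex. Dividing by $1-t$ gives one to two copies of the trivial comodule $\bigoplus_j\ZZ u_{2j}$, joined by the zero map.

So each summand with $i\ge1$ can be replaced by a sum of trivial comodules $A$ of weight $2j+i$. In the first case $A$ is $\ZZ$ or $\ZZ/p$, in degree $2j$. In the second case there are two copies of $\ZZ$, in degrees $2j$ and $2j+1$. By \ref{ssec:sal} in type $A$, the weight $2b$ part of $\Cob(\ZZ,\CP)$ is the Salvetti complex of $\Br_b$ with sign coefficients, shifted up by $b$. Total weight $n$ means $2j+i+2b=n$. This gives all the summands in the theorem other than $\Theta_k$ and $\overline\Theta_k$.

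There remains $\Cob(\CN_0,\CP)$, which occurs only in even weights $n=2m$. Now $\CN_0$ is $\CM_1$ or $\overline\CM_1$, with the weights doubled and $t$ replaced by $t^2$. Doubling the weights raises degrees by $m$. If $p$ is odd, then $t\mapsto t^2$ is an automorphism of $R$ that fixes $\nu$, and Lemma~\ref{lem:cob} applies with $q=1$.

If $p$ is even, let $R'$ be the subring generated by $t^2$, and set $\nu'=1+t^2+\dots+t^{p-2}$. Then $R=R'\oplus(1+t)R'$ and $\nu=(1+t)\nu'$. So $\CN_0$ is a sum of two comodules for the parameter $p/2$, namely $\CM_1\oplus\CM_1$ or $\CM_1\oplus\overline\CM_1$. Lemma~\ref{lem:cob} again completes the proof. \qed

\section{Application: Semi-invariants}\label{sec:semi}

In this section cohomology has complex coefficients. Write $M(\SA)$ for the complement of an arrangement $\SA$, and $G_H$ for the pointwise stabilizer in $G$ of a hyperplane $H$. Lehrer's vanishing theorem (see \cite[Thm.~9.1]{DPR}) is the case $\SA_L=\emptyset$ of the next result.

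\begin{theorem}\label{thm:semi}
Suppose $G$ is a normal reflection subgroup of a finite group $\widetilde G\subseteq\GL(V)$, and $L$ is a finite-dimensional $\CC\widetilde G$-module. Set $\SA_L=\{\,H\in\SA(G)\mid L^{G_H}\ne0\,\}$. Then restriction induces an isomorphism
\[
\Hom_{\widetilde G}\big(L,H^*(M(\SA_L))\big)\cong\Hom_{\widetilde G}\big(L,H^*(M(G))\big).
\]
\end{theorem}

\begin{proof}
Each point of $M(\SA_L)\setminus M(G)$ is fixed by a subgroup $G_H$ that has no coinvariants on $L$, and $\widetilde G$ preserves orientation. Apply Lemma~\ref{lem:remove} with $\Omega=M(\SA_L)$ and take duals.
\end{proof}

\subsection{}
For a linear character $\xi$ of $G$, set $e_\xi=|G|^{-1}\sum_g\xi(g)^{-1}g$ and $H^*(M(G))^\xi=e_\xi H^*(M(G))$. To find a basis we may assume, by the K\"unneth theorem and \cite[Thm.~7.4]{DPR}, that $G$ is irreducible and $\xi\ne1$. In rank one the space is zero. In rank two, $H^1$ is the permutation module on $\SA(G)$, and multiplication by the sum of the Orlik--Solomon generators maps $(H^1)^\xi$ isomorphically onto $(H^2)^\xi$ \cite[\S2.7]{DPR}.

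For $G(r,p,n)$, let $a_i$, $h_i$, and $h_2'$ be the Orlik--Solomon generators of the hyperplanes $v_i=0$, $v_{i-1}=v_i$, and $v_1=e^{2\pi\sqrt{-1}/r}v_2$. Let $\gamma(g)$ be the product of the non-zero entries of $g$.

\begin{corollary}
Suppose $G$ is irreducible of rank $n\ge3$ and $\xi\ne1$. Then $H^*(M(G))^\xi=0$, except in the following cases, where it has a basis with one element in each of the degrees $n-1$ and $n$.
\begin{enumerate}
\item $G=G(r,p,n)$ with $p<r$, and $\xi$ is the sign of the underlying permutation. A basis is $\{e_\xi\cdot a_1\cdots a_{n-1},\ e_\xi\cdot a_1\cdots a_n\}$.
\item $G=G(r,p,n)$ with $r$ and $n$ even and $p$ odd, and $\xi=\gamma^{r/2}$. A basis is
\[
\{e_\xi\cdot h_2h_2'h_3\cdots h_{n-2}h_n,\ e_\xi\cdot h_2h_2'h_3\cdots h_n\}.
\]
\item $G=F_4$, and $\xi$ is trivial on exactly one class of reflections. A basis is given by the formula in \textup{(2)}, for the subgroup $G(2,2,4)$ generated by that class.
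\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:semi} with $\widetilde G=G$ and $L=\xi$. Since $\xi\ne1$, we have $\SA_\xi\ne\SA(G)$, and the space is zero if $\SA_\xi$ is empty. So we may assume that $G$ has more than one orbit of hyperplanes. Then $G$ is $G(r,p,n)$ with $p<r$, $G_{26}$, or $F_4$, and $\SA_\xi$ is one of the two orbits. It is the arrangement of a normal reflection subgroup $G'\subseteq\ker\xi$, which is one of $(\ZZ/(r/p))^n$, $G(r,r,n)$, $G(3,3,3)$, $G_{25}$, or $G(2,2,4)$. We must find the non-trivial linear characters of $G$ in $H^*(M(G'))^{G'}$.

For the first of these groups, this module is the exterior algebra on $a_1,\dots,a_n$, with $G$ permuting the generators. Its only non-trivial linear constituent is the sign character, which occurs once in each of the degrees $n-1$ and $n$. This gives (1).

For the others, \cite[Cor.~5.6 and Thm.~7.4]{DPR} show that there is a trivial line in each of the degrees $0$ and $1$, and nothing more unless $G'=G(r,r,n)$ with $r$ and $n$ even. In that case there are two further lines, spanned by the $G'$-averages of the monomials in (2). They are defined over $\QQ$, and by \cite[Cor.~5.8]{DPR} the cyclic group $G(r,1,n)/G'$ acts non-trivially on each. So it acts by $\gamma^{r/2}$, which is non-trivial on $G(r,p,n)$ exactly when $p$ is odd. This gives (2).

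Finally, $F_4/G(2,2,4)$ is the symmetric group on three letters, and $G(2,1,4)/G(2,2,4)$ is generated by a transposition in it. So it acts on both lines by its sign character, which gives (3).
\end{proof}

\end{document}
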